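\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\rh}{\rho^\vee}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,dA}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Rea}{Re}
\allowdisplaybreaks

\title[Blowup masses in variable-coefficient Toda systems]{Blowup masses in variable-coefficient Toda systems: the range of the Weyl-orbit law}
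\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nie proved that the local blowup masses of a constant-coefficient Toda system lie in a Weyl group orbit. We determine the simple Lie algebras for which this law survives variable coefficients. For $C^{1,1}$ coefficients, it holds for all source strengths exactly in types $A_1$ and $A_2$. Without a source, it holds exactly in types $A_1,\dots,A_6$, $B_2$, $B_3$, $C_3$, $D_4$ and $G_2$. In every type it holds for source strengths outside a locally finite union of hyperplanes. The counterexamples have fixed smooth coefficients, and in type $A_2$ the class $C^{1,1}$ cannot be relaxed to $C^{1,\alpha}$ with $\alpha<1$. The positive results come from a holonomy estimate and a cubic analogue of the Pohozaev identity. They also give a priori bounds on closed surfaces for all simple Lie algebras.
\end{abstract}
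\maketitle

\section{Introduction and main results}

In \cite{Nie}, Nie showed that every local blowup mass of a constant-coefficient Toda system comes from an element of the Weyl group. His proof rests on the holomorphicity of the $W$-invariants, which is lost for variable coefficients, and he left that case open. Variable coefficients are unavoidable for Toda systems on closed surfaces. Here we decide for which Lie algebras his theorem extends to them.

Let $A=(a_{ij})_{i,j=1}^n$ be the Cartan matrix of a complex simple Lie algebra $\g$. On the unit disk $B_1\subset\C$ we study sequences of solutions of
\begin{equation}\label{toda}
 \Delta u_i^k+4\sum_j a_{ij}h_j^ke^{u_j^k}=4\pi\gamma_i\delta_0,\qquad \gamma_i>-1.
\end{equation}
The coefficients are continuous, with $C^{-1}\le h_i^k\le C$. The equation is understood in distributions, and $u_i^k-2\gamma_i\log|z|$ is continuous on $\overline B_1$. The standard hypotheses are
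\begin{align}
 &\textstyle\int_{B_1}e^{u_i^k}\dd\le C,\label{mass}\\
 &\osc_{\p B_1}u_i^k\le C,\label{osc}\\
 &\textstyle\sup_k\sup_K u_i^k<\infty\quad\text{for all compact }K\subset B_1\setminus\{0\}.\label{isol}
\end{align}
Our positive results do not use \eqref{isol}, while our examples satisfy all three conditions. Along a subsequence the measures $\pi^{-1}h_i^ke^{u_i^k}dA$ converge weakly. The local mass $\sigma_i$ is the atom of the limit at $0$.

Let $\alpha_i$, $\alpha_i^\vee$ and $\omega_i$ be the simple roots, simple coroots and fundamental weights, with $a_{ij}=\alpha_i(\alpha_j^\vee)$. Let $W$ be the Weyl group and $Q^\vee$ the coroot lattice. We fix a $W$-invariant inner product on the real Cartan subalgebra $\mathfrak h_\R$ and put $\ell_i=\frac12|\alpha_i^\vee|^2$, so that $\ip{\alpha_i^\vee}{H}=\ell_i\alpha_i(H)$. Following \cite{Nie}, set $\mu_i=1+\gamma_i$ and define elements of $\mathfrak h_\R$ by
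\[
 \alpha_i(p_\gamma)=\gamma_i,\qquad \alpha_i(\rh)=1,\qquad p_\mu=p_\gamma+\rh,\qquad q_\sigma=\sum_i\sigma_i\alpha_i^\vee .
\]
The theorem of \cite{Nie} says that $h_i^k\equiv1$ and \eqref{mass}--\eqref{isol} imply the \emph{Weyl-orbit law}
\begin{equation}\label{law}
 p_\mu-q_\sigma\in Wp_\mu .
\end{equation}
All masses allowed by \eqref{law} occur \cite{Nie-masses}.

For variable coefficients, the scalar theory is due to Brezis--Merle \cite{BM}, Li--Shafrir \cite{LS} and Bartolucci--Tarantello \cite{BT}. Jost--Lin--Wang \cite{JLW} proved \eqref{law} in type $A_2$ without a source, and Lin--Wei--Yang--Zhang \cite{LWYZ} studied rank two with a source. Lin--Yang--Zhong \cite{LYZ} treated types $A_n,B_n,C_n,G_2$ with $C^3$ coefficients. They obtained the Pohozaev identity and the law \eqref{law} up to integers. Recently Lee--Li--Wei--Yang--Zhang \cite[Section~2.1]{LLWYZ} proved \eqref{law} in type $A_2$ when $1,\mu_1,\mu_2$ are rationally independent.

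Our first theorem extends \eqref{law} to variable coefficients.

\begin{theorem}\label{thm:main}
Assume \eqref{toda}--\eqref{osc}, with $h_i^k$ bounded in $C^{1,1}(\overline B_1)$. Then \eqref{law} holds in each of the following cases.
\begin{enumerate}
\item $\g$ has type $A_1$ or $A_2$, and $\gamma$ is arbitrary.
\item $\gamma=0$, and $\g$ has type $A_n$ with $n\le6$, or $B_2$, $B_3$, $C_3$, $D_4$, $G_2$.
\item $\g$ is arbitrary, and $2\ip{p_\mu}{\beta}\ne|\beta|^2$ for all nonzero $\beta\in Q^\vee$.
\end{enumerate}
\end{theorem}

The hyperplanes excluded in (3) form a locally finite family. Our second theorem shows that the lists in (1) and (2) are complete, and that the regularity is sharp on the H\"older scale.

\begin{theorem}\label{thm:sharp}
In each of the following cases there is a sequence of solutions of \eqref{toda}, with coefficients $h_i$ independent of $k$, that satisfies \eqref{mass}--\eqref{isol} and violates \eqref{law}.
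\begin{enumerate}
\item $\g$ is not of type $A_1$ or $A_2$. Choose a node $b$ of the Dynkin diagram with $N:=1+\sum_{a\ne b}|a_{ba}|\ge3$. Take
\[
 \gamma_b=-\tfrac{N-1}{N}\theta,\qquad \gamma_a=|a_{ab}|\theta\quad(a\ne b),
\]
with $\theta\neq0$ sufficiently small. The $h_i$ may be any positive functions in $C^2(\overline B_1)$ with $\Delta\log h_b(0)\ne0$, for instance $h_i=e^{|z|^2}$.
\item $\gamma=0$ and $\g$ is not listed in Theorem~\ref{thm:main}(2). The $h_i$ are suitable smooth functions, which can be taken arbitrarily close to $1$ in $C^\infty$.
\item $\g$ has type $A_2$ and $\gamma=(\theta,-\theta/2)$, with $\theta\ne0$ sufficiently small. The $h_i$ are suitable functions lying in $C^{1,\alpha}$ for all $\alpha<1$.
\end{enumerate}
\end{theorem}

Thus the integers in \cite{LYZ} cannot be removed in general. For example, the regular $SU(8)$ system has the local mass $(1,2,6,9,6,2,1)$, which does not come from the Weyl group. We do not list all the masses that occur when \eqref{law} fails.

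Theorem~\ref{thm:main} follows from three constraints, each with its own regularity assumption. In type $A_n$ we regard $\mathfrak h_\R$ as the traceless real diagonal matrices.

\begin{proposition}\label{prop:three}
Assume \eqref{toda} and \eqref{mass}.
\begin{enumerate}
\item If the $h_i^k$ are equicontinuous at $0$, then $p_\mu-q_\sigma\in Wp_\mu+Q^\vee$.
\item If \eqref{osc} holds and the $h_i^k$ are bounded in $C^{0,1}$, then $|p_\mu-q_\sigma|=|p_\mu|$.
\item If \eqref{osc} holds, the $h_i^k$ are bounded in $C^{1,1}$, and $\g$ has type $A_n$, then $\tr(p_\mu-q_\sigma)^3=\tr p_\mu^3$.
\end{enumerate}
\end{proposition}

Part (2) is the known Pohozaev identity, and part (3) is its cubic analogue. Part (1) extends the congruences of \cite{LYZ,LLWYZ} to all simple Lie algebras and to continuous coefficients, with no boundary hypothesis. Types $D_n$ and $F_4$ are the subject of \cite{DF}. We have not been able to consult that paper and claim no priority for the congruence in those types.

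Now let $(M,g)$ be a closed connected surface of area one and $S\subset M$ a finite set. For smooth positive $h_j$, strengths $\gamma_{i,x}>-1$ and parameters $\lambda_j>0$, consider
\begin{equation}\label{surface}
 \Delta_gu_i+4\pi\sum_ja_{ij}\lambda_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)
 =4\pi\sum_{x\in S}\gamma_{i,x}(\delta_x-1),\qquad\int_Mu_i=0 .
\end{equation}
Put $\mu_i(x)=1+\gamma_{i,x}$ and $\Lambda_i=\{\sum_{x\in S}\omega_i(p_{\mu(x)}-w_xp_{\mu(x)}):w_x\in W\}$.

\begin{corollary}\label{cor}
For every $\g$, the regular parts of the solutions of \eqref{surface} are uniformly bounded when $\lambda$ stays in a compact subset of $\{\lambda:\lambda_i\notin\Lambda_i+\Z\text{ for all }i\}$. In type $A_2$, one may replace $\Z$ by $\Z_{\ge0}$.
\end{corollary}

The $A_2$ statement is proved in \cite{LLWYZ} when the strengths at each source are integral or satisfy the independence condition above. It is shown in \cite[Section~1.1]{LLWYZ} that their degree formula persists wherever such a bound holds. Corollary~\ref{cor} therefore removes the arithmetic hypothesis from \cite[Theorem~1.1(ii)]{LLWYZ}.

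We describe the methods. For Proposition~\ref{prop:three}(1) we compare the holonomies of an almost flat connection on two circles. Holonomy was used to quantize Toda masses in \cite{JLW}. For parts (2) and (3) we follow the plan of \cite{Nie}, evaluating the $W$-invariants near the source and outside the concentration region. The new point is an estimate for the failure of holomorphicity of the cubic invariant. For Theorem~\ref{thm:sharp} we place Liouville bubbles at solutions of the Bethe equations in an external field. The key configuration is a star of $N\ge3$ bubbles around a center. With constant coefficients, one residue obstructs such a star. If the star is small enough, an arbitrarily small value of $\Delta\log h_b$ cancels that residue.

Section~\ref{sec:asym} contains the holonomy estimate and the asymptotics on annuli. Section~\ref{sec:W} treats the $W$-invariants and proves Theorem~\ref{thm:main} and Corollary~\ref{cor}. Section~\ref{sec:real} constructs solutions from balanced configurations. Section~\ref{sec:ex} finds the configurations needed for Theorem~\ref{thm:sharp}.

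\section{Holonomy and asymptotics on annuli}\label{sec:asym}

We drop the index $k$ when one solution is considered. Define $U=\sum_iU_i\alpha_i^\vee$ by $\alpha_i(U)=u_i$, and put $R_i=h_ie^{u_i}$ and $v_i=\p U_i$, where $\Delta=4\p\pb$. Then
\begin{equation}\label{dual}
 \Delta U=4\pi p_\gamma\delta_0-4\sum_iR_i\alpha_i^\vee,\qquad \pb v_i=-R_i\quad\text{on }B_1\setminus\{0\}.
\end{equation}
By a diagonal argument, we may fix radii $r_k\to0$ so slowly decreasing that
\begin{equation}\label{radii}
 \frac1\pi\int_{B_{Lr_k}}R_i^k\dd\longrightarrow\sigma_i\qquad\text{for every }L>0 .
\end{equation}

\subsection{The holonomy estimate}
Let $G_c$ be the simply connected compact group whose complexified Lie algebra is $\g$.

\begin{lemma}\label{lem:hol}
Let $\chi_V$ be the character of a finite-dimensional unitary representation $V$ of $G_c$. For a solution of \eqref{toda}, put $q(r)=\pi^{-1}\sum_i(\int_{B_r}R_i)\alpha_i^\vee$. Then, for $0<r<1$,
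\[
 \big|\chi_V(e^{2\pi i(p_\gamma-q(r))})-\chi_V(e^{2\pi ip_\gamma})\big|
 \le C_V\sum_j\Big(\int_{\p B_r}e^{u_j/2}ds+\int_{B_r}|h_j-1|e^{u_j}\dd\Big).
\]
\end{lemma}

\begin{proof}
Take Chevalley generators acting on $V$ with $e_{\alpha_j}^*=e_{-\alpha_j}$. On the punctured disk define the unitary connection
\[
 \mathcal A=P\,dz-P^*d\bar z,\qquad P=-\tfrac12\p U+\sum_je^{u_j/2}e_{-\alpha_j}.
\]
Its curvature is $-(\pb P+\p P^*+[P,P^*])\,dz\wedge d\bar z$. The root-vector terms cancel, so \eqref{dual} gives
\[
 F_{\mathcal A}=\Big(\p\pb U+\sum_je^{u_j}\alpha_j^\vee\Big)dz\wedge d\bar z
 =\sum_j(1-h_j)e^{u_j}\alpha_j^\vee\,dz\wedge d\bar z .
\]
Let $g_r$ be the monodromy of $\p_\theta+\mathcal A_\theta$ on $\p B_r$. By Duhamel's formula, the monodromies of two skew-Hermitian potentials differ in norm by at most the $L^1$ distance of the potentials. We use this twice.

First, the Cartan part of $\mathcal A_\theta$ is $-\frac i2r\p_rU$. By \eqref{dual} its integral over the circle is $-2\pi i(p_\gamma-q(r))$. Hence
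\[
 \|g_r-e^{2\pi i(p_\gamma-q(r))}\|\le C\sum_j\int_{\p B_r}e^{u_j/2}ds .
\]
Second, on an annulus $s\le|z|\le r$ pass to a unitary gauge with $\mathcal A_r=0$. This conjugates the monodromies and gives $\p_r\mathcal A_\theta=F_{r\theta}$. Hence
\[
 |\tr g_r-\tr g_s|\le C\int_{B_r\setminus B_s}|F_{\mathcal A}| .
\]
This inequality passes from smooth connections to ours by approximation, since $\mathcal A\in W^{1,p}_{\rm loc}$ for $p>2$.

Finally, $e^{u_j}$ is integrable. By Cauchy--Schwarz there are radii $s\to0$ with $\sum_j\int_{\p B_s}e^{u_j/2}\to0$. Since $q(s)\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}(1)]
After adding constants to $u_i^k$ we may assume $h_i^k(0)=1$. By \eqref{radii} and Cauchy--Schwarz there are $r_k'\in(r_k,2r_k)$ with $\sum_j\int_{\p B_{r_k'}}e^{u_j^k/2}\to0$. Also $q(r_k')\to q_\sigma$, and $\int_{B_{r_k'}}|h_j^k-1|e^{u_j^k}\to0$ by equicontinuity. By Lemma~\ref{lem:hol}, all characters agree on $e^{2\pi i(p_\gamma-q_\sigma)}$ and $e^{2\pi ip_\gamma}$. These two elements of the maximal torus are therefore $W$-conjugate. As $G_c$ is simply connected, $p_\gamma-q_\sigma\in wp_\gamma+Q^\vee$ for some $w\in W$. Now add $\rh$ and use $\rh-w\rh\in Q^\vee$.
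\end{proof}

\subsection{Inner and outer asymptotics}
Assume \eqref{mass} and \eqref{osc}. Differentiating Green's representation of $U_i$, as in \cite[Section~2.2]{Nie}, gives
\begin{equation}\label{green}
 v_i(z)=\frac{\omega_i(p_\gamma)}z-\frac1\pi\int_{B_1}\frac{R_i(\zeta)}{z-\zeta}\dd_\zeta+g_i(z),
\end{equation}
where $g_i$ is holomorphic and bounded on $B_{1/2}$, uniformly in $k$. The next lemma is a version of the two asymptotics of \cite{Nie} that needs only bounded coefficients.

\begin{lemma}\label{lem:asym}
If \eqref{radii} holds, then $r_k\p U^k(r_ky)\to(p_\gamma-q_\sigma)/y$ in $W^{1,p}_{\rm loc}(\C^*)$ for all $p<\infty$. For a fixed solution, $r\,\p U(ry)\to p_\gamma/y$ in the same sense as $r\to0$.
\end{lemma}

\begin{proof}
The second claim is the first one for a constant sequence, for which $\sigma=0$.

Put $\tilde u_i(y)=u_i^k(r_ky)+2\log r_k$. The rescaled measures $\pi^{-1}r_k^2R_i^k(r_ky)\dd$ have bounded mass and converge vaguely to $\sigma_i\delta_0$. By \eqref{green}, the claimed convergence holds in distributions. By the interior estimate for $\pb$ and \eqref{dual}, it remains to show that $e^{\tilde u_i}\to0$ in $L^p_{\rm loc}(\C^*)$.

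Take disks $D'\Subset D\Subset\C^*$, so that $\epsilon_k=\sum_j\int_De^{\tilde u_j}\to0$. Write $\tilde u_i=\xi+H$ on $D$, with $H$ harmonic and $\xi=0$ on $\p D$. Then $\|\Delta\xi\|_{L^1}\le C\epsilon_k$. By \cite[Theorem~1]{BM}, $\int_De^{p|\xi|}\le C_p$ for large $k$. Since $e^{H/2}$ is subharmonic,
\[
 \sup_{D'}e^{H/2}\le C\int_De^{\tilde u_i/2}e^{|\xi|/2}\le C\epsilon_k^{1/2}.
\]
Thus $\|e^{\tilde u_i}\|_{L^p(D')}\le C_p\epsilon_k$.
\end{proof}

\section{W-invariants with variable coefficients}\label{sec:W}

\subsection{The defect of holomorphicity}
Put $f_i=\p\log h_i$ and $E_i=\p R_i-R_i\p u_i=f_iR_i$. Define
\[
 W_2=\sum_i\ell_i\p v_i-\tfrac12\ip{\p U}{\p U},
\]
with the inner product extended bilinearly. Away from zero, \eqref{dual} gives
\begin{equation}\label{dW2}
 \pb W_2=-\sum_i\ell_iE_i .
\end{equation}

In type $A_n$ with $n\ge2$, take $\ell_i=1$. Put $v_0=v_{n+1}=0$ and $x_a=v_a-v_{a-1}$, so that $\p u_i=x_i-x_{i+1}$. Define $W_3$ by the Miura factorization
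\[
 L=(\p+x_{n+1})\cdots(\p+x_1)=\p^{n+1}+W_2\p^{n-1}+W_3\p^{n-2}+\cdots .
\]
Apply $\pb$ to the coefficients. The density $R_i$ occurs in $\pb x_{i+1}$ with sign $+$ and in $\pb x_i$ with sign $-$. Moreover $R_i(\p+x_i)-(\p+x_{i+1})R_i=-E_i$ as operators. Hence
\[
 \pb L=-\sum_i(\p+x_{n+1})\cdots(\p+x_{i+2})\,E_i\,(\p+x_{i-1})\cdots(\p+x_1).
\]
The coefficient of $\p^{n-2}$ gives
\begin{equation}\label{dW3}
 \pb W_3=-\sum_i\big((n-i)\p E_i-(v_{i+1}-v_{i-1})E_i\big).
\end{equation}
With $R_i=-\pb v_i$ and $E_i=\p R_i-R_i\p u_i$, formulas \eqref{dW2} and \eqref{dW3} are identities between differential polynomials in $U$. By approximation they hold for $U\in W^{3,p}_{\rm loc}$ and $U\in W^{4,p}_{\rm loc}$ respectively, where $p>2$. Coefficients in $C^{0,1}$ and $C^{1,1}$ provide exactly this regularity.

If $\p U=H/z$ with $H$ constant, then $W_m=c_m(H)z^{-m}$ for a polynomial $c_m$. We have
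\begin{equation}\label{c2}
 c_2(H)=\tfrac12\big(|\rh|^2-|H+\rh|^2\big).
\end{equation}
In type $A_n$, write $[t]_j=t(t-1)\cdots(t-j+1)$. Applying $L$ to $z^t$ gives
\begin{equation}\label{indicial}
 \prod_{a=1}^{n+1}\Big(t-\frac n2+(H+\rh)_{aa}\Big)=[t]_{n+1}+c_2(H)[t]_{n-1}+c_3(H)[t]_{n-2}+\cdots .
\end{equation}
So $c_2(H)$ and $c_3(H)$ determine $\tr(H+\rh)^3$.

\subsection{An interaction estimate}
The terms $v_{i\pm1}R_i$ in \eqref{dW3} have no evident $L^1$ bound when bubbles of adjacent components approach each other. They are nevertheless bounded against Lipschitz functions. The proof begins with the familiar symmetrization of the Cauchy kernel.

\begin{lemma}\label{lem:inter}
In type $A_n$, assume \eqref{mass}, \eqref{osc} and $|f_i|\le C$. For every Lipschitz $\psi$ with compact support in $B_{1/2}\setminus\{0\}$,
\[
 \Big|\int\psi R_iv_{i\pm1}\dd\Big|\le C\Lip\psi .
\]
\end{lemma}

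\begin{proof}
Normalize $\Lip\psi=1$, so that $|\psi(z)|\le|z|$. By \eqref{green}, for all $i,j$,
\begin{equation}\label{sym}
 \int\psi(R_iv_j+R_jv_i)=-\frac1\pi\iint\frac{\psi(z)-\psi(\zeta)}{z-\zeta}R_i(z)R_j(\zeta)+O(1)=O(1).
\end{equation}
Integrate $\p R_i=R_i(2v_i-v_{i-1}-v_{i+1}+f_i)$ against $\psi$, and use \eqref{sym} with $j=i$. This gives
\begin{equation}\label{nbr}
 \int\psi R_i(v_{i-1}+v_{i+1})=O(1).
\end{equation}
Since $v_0=0$, \eqref{nbr} bounds $\int\psi R_1v_2$. Then \eqref{sym} bounds $\int\psi R_2v_1$, and \eqref{nbr} bounds $\int\psi R_2v_3$. Continuing along the diagram proves the lemma.
\end{proof}

\subsection{Conservation of the leading coefficients}

\begin{proof}[Proof of Proposition~\ref{prop:three}(2) and (3)]
Part (3) is trivial in type $A_1$. Let $m=2$ for part (2) and $m=3$ for part (3). Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and set
\[
 J_m^k(r)=-\frac1\pi\int W_m[U^k]\,\pb\big(z^{m-1}\chi(z/r)\big)\dd .
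\]
This equals $c$ when $W_m=cz^{-m}$. Each monomial of $W_m$ has weight $m$ and is of the form $\p v$, $vv$, $\p^2v$, $v\p v$ or $vvv$. Such monomials converge in distributions under $W^{1,p}_{\rm loc}$ convergence with $p>2$. Lemma~\ref{lem:asym} therefore gives
\[
 \lim_{s\to0}J_m^k(s)=c_m(p_\gamma),\qquad \lim_{k\to\infty}J_m^k(r_k)=c_m(p_\gamma-q_\sigma).
\]
For $s<r/2<1/4$ put $\phi=z^{m-1}(\chi(z/r)-\chi(z/s))$. Its support avoids zero, and
\[
 J_m^k(r)-J_m^k(s)=\frac1\pi\int\phi\,\pb W_m\dd .
\]
If $m=2$, then $|\phi|\le Cr$, and the integral is $O(r)$ by \eqref{dW2}. If $m=3$, then $\Lip\phi\le Cr$ and $\Lip(\phi f_i)\le Cr$. In \eqref{dW3} we integrate the first term by parts and apply Lemma~\ref{lem:inter} to the second, with $\psi=\phi f_i$. Again the integral is $O(r)$.

These bounds are uniform in $k$ and $s$. Take $r=r_k$, let $s\to0$, and then let $k\to\infty$. We obtain $c_m(p_\gamma-q_\sigma)=c_m(p_\gamma)$. Now \eqref{c2} and \eqref{indicial} finish the proof.
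\end{proof}

\subsection{The Weyl orbits}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $p=p_\mu-q_\sigma$. A traceless diagonal matrix of size at most three is determined up to permutation by the traces of its square and cube. This proves (1).

For (3), Proposition~\ref{prop:three}(1) gives $p=w(p_\mu-\beta)$ with $\beta\in Q^\vee$. Then $|p|=|p_\mu|$ reads $2\ip{p_\mu}\beta=|\beta|^2$, which forces $\beta=0$.

For (2), we have $p\in\rh+Q^\vee$ and $|p|=|\rh|$. Use the standard coordinates for the coroots.
\begin{itemize}
\item In types $B_2$ and $C_3$, the entries of $2p$ are odd. Their squares sum to $10$ and $35$ respectively. The only possibilities are $9+1$ and $25+9+1$.
\item In types $B_3$ and $D_4$, the entries of $p$ are integers whose squares sum to $14$. The only possibilities are $9+4+1$ and $9+4+1+0$.
\item In type $G_2$, the lattice $Q^\vee$ is the ring of Eisenstein integers, and $\rh$ is an element of norm $7$. There are exactly $12=|W|$ such elements.
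\end{itemize}
In each case $p\in W\rh$.

In type $A_n$ with $n\le6$, the numbers $p_{aa}+n/2$ are integers with the same first three power sums as $0,\dots,n$. Append $n+1,\dots,6$ and subtract $3$ from every term. We obtain seven integers whose sum, sum of squares and sum of cubes are $0$, $28$ and $0$. We must show that they are $-3,\dots,3$.

If one had modulus at least $4$, the cubes of the others would sum to at most $12^{3/2}<64$ in modulus, which is impossible. Let $d_j$ be the multiplicity of $j$ minus that of $-j$. Then
\[
 d_1+2d_2+3d_3=0=d_1+8d_2+27d_3,
\]
so $(d_1,d_2,d_3)=d_3(5,-4,1)$. Since $\sum|d_j|\le7$, all $d_j$ vanish. The integers are thus $0,\pm x,\pm y,\pm z$ with $x^2+y^2+z^2=14$, as required.
\end{proof}

\subsection{A priori bounds on surfaces}
The argument is the usual one; compare \cite{BaMa}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Take a sequence of solutions with $\lambda^k\to\lambda$ in the given compact set. Put $m_i^k=\lambda_i^kh_ie^{u_i^k}/\int h_ie^{u_i^k}$, and pass to weak limits $\nu_i$. Let $\mathcal G$ be $4\pi$ times the Green operator. Then
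\[
 m_i^k=e^{c_i^k}\tilde h_i\exp\Big(\sum_ja_{ij}\mathcal Gm_j^k\Big),
\]
where $\tilde h_i$ is a fixed weight comparable to $\operatorname{dist}(\cdot,x)^{2\gamma_{i,x}}$ near $x\in S$. Jensen's inequality gives $c_i^k\le C$.

In an isothermal chart, subtracting a smooth function from $u_i^k$ and adding a constant turns \eqref{surface} into \eqref{toda}, with coefficients bounded in $C^\infty$. By Proposition~\ref{prop:three}(1), the atoms of $\nu_i$ outside $S$ have integer mass. So the set $\Sigma$ of all atoms is finite. By \cite[Theorem~1]{BM} and H\"older's inequality, $e^{-c_i^k}m_i^k$ is bounded in $L^s_{\rm loc}(M\setminus\Sigma)$ for some $s>1$. Hence $\mathcal Gm_i^k$ is locally bounded on $M\setminus\Sigma$. It suffices to show that $\Sigma$ is empty.

Suppose $x\in\Sigma$. Condition \eqref{osc} holds on small circles about each point of $\Sigma$. By Proposition~\ref{prop:three}(2), the local mass at $x$ satisfies
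\[
 \sum_i\ell_i\sigma_i\,\alpha_i(p_\mu-q_\sigma)=-\tfrac12|q_\sigma|^2<0 .
\]
Choose $i$ with $\alpha_i(p_\mu-q_\sigma)<0$. The mean of $\log\tilde h_i+\sum_ja_{ij}\mathcal G\nu_j$ on the circle of radius $r$ about $x$ is $(2\alpha_i(p_\mu-q_\sigma)-2+o(1))\log r$. By Jensen's inequality, the exponential of this function is not integrable. Fatou's lemma then gives $c_i^k\to-\infty$.

Thus $\nu_i$ is supported on $\Sigma$, and $\lambda_i$ is a sum of local masses. This contradicts Proposition~\ref{prop:three}(1). In type $A_2$ we use Theorem~\ref{thm:main}(1) instead.
\end{proof}

\section{Realization of balanced configurations}\label{sec:real}

A \emph{configuration} is a disjoint union $T=\bigsqcup_iT_i$ of finite subsets of $\C$, possibly empty, such that $T_i$ and $T_j$ have no common point when $a_{ij}<0$. Elements of $T_i$ have \emph{color} $i$. We write $a_{is}=a_{ij}$ for $s\in T_j$, and omit terms with $a_{is}=0$. For $\gamma\in\R^n$, the \emph{force} at $t\in T_i$ is
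\[
 \F_i(t)=\frac{\gamma_i}t-\sum_{s\in T\setminus\{t\}}\frac{a_{is}}{t-s}.
\]
The point $t=0$ is allowed only when $\gamma=0$. We say that $T$ is \emph{balanced} by real functions $\phi=(\phi_i)$ if $\p\phi_i(t)+\F_i(t)=0$ for all $i$ and all $t\in T_i$. For $\phi=0$ these are the Bethe equations studied in \cite{MV}.

Scalar analogues of the next proposition are well known \cite{BP,dPKM}. We prescribe no boundary values, and so we need no nondegeneracy assumption.

\begin{proposition}\label{prop:real}
Let $\gamma_i>-1$, and let $h_i\in C^1(\overline B_1)$ be positive. Suppose that $T\subset B_{1/2}\setminus\{0\}$ is balanced by $(\log h_i)$. Then for small $\eps>0$ there are solutions $u^\eps$ of \eqref{toda} such that, as $\eps\to0$,
\[
 \frac1\pi h_ie^{u_i^\eps}dA\rightharpoonup\sum_{t\in T_i}\delta_t,\qquad
 u_i^\eps-2\log\eps\to2\gamma_i\log|z|-2\sum_{s\in T}a_{is}\log|z-s| .
\]
The first limit is on $\overline B_1$. The second is locally uniform on $\overline B_1\setminus(T\cup\{0\})$.
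\end{proposition}

\begin{proof}
\emph{The ansatz.} Fix $p\in(1,2)$ with $p\gamma_i>-1$ for all $i$, and fix $0<\beta<2-2/p$. Identify $\C\cup\{\infty\}$ with the unit sphere $S^2$, whose Laplacian is $\mathcal D=\frac14(1+|y|^2)^2\Delta_y$. The unknowns are:
\begin{itemize}
\item for each $t\in T$, a function $\varphi_t\in C^{0,\beta}(S^2)$ with $\varphi_t(\infty)=0$, a number $\nu_t\in\R$, and a vector $\xi_t\in\R^2$;
\item for each $j$ with $T_j=\emptyset$, a function $\varphi_j\in C(\overline B_1)$.
\end{itemize}
They range over the closed unit ball of the product space. All estimates below are uniform on this ball.

For $t\in T_i$ put
\[
 M_t(z)=h_i(z)|z|^{2\gamma_i}\prod_{s\ne t}|z-s|^{-2a_{is}},\qquad \kappa_t=M_t(t)^{1/2},\qquad\eps_t=\kappa_t\eps .
\]
The balance condition says that $\nabla M_t(t)=0$. Set
\begin{align*}
 V_t(z)&=-(1+\eps\nu_t)\log(\eps_t^2+|z-t|^2)+\eps\varphi_t\big((z-t)/\eps_t\big),\\
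 u_i&=2\log\eps+2\gamma_i\log|z|+P_i+\sum_{s\in T}a_{is}V_s+\eps^{3/2}\sum_{T_j=\emptyset}a_{ij}\varphi_j .
\end{align*}
Here $P_i$ is the real part of a polynomial of degree less than $2|T_i|$, and $P_i=0$ if $T_i=\emptyset$. We choose it by Hermite interpolation so that the functions
\[
 L_t(z)=\kappa_t^{-2}\eps_t^{-4\eps\nu_t}h_i|z|^{2\gamma_i}e^{P_i}\prod_{s\ne t}(\eps_s^2+|z-s|^2)^{-a_{is}(1+\eps\nu_s)}
\]
satisfy $L_t(t)=1$ and $\nabla L_t(t)=\xi_t/\kappa_t$ for all $t\in T_i$. Since $\nabla M_t(t)=0$, we have
\begin{equation}\label{Psmall}
 \|P_i\|_{C^2(\overline B_1)}\le C\big(\max_t|\xi_t|+\eps|\log\eps|\big).
\end{equation}

For each nonempty $T_i$, partition $B_1$ into fixed measurable sets $\Omega_t$, $t\in T_i$, with $t$ interior to $\Omega_t$. Then $u$ solves \eqref{toda} provided that
\begin{equation}\label{split}
 \Delta V_t=-4h_ie^{u_i}\mathbf 1_{\Omega_t}\ \text{ in }\C,\qquad
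 \Delta\varphi_j=-4\eps^{-3/2}h_je^{u_j}\ \text{ in }B_1 .
\end{equation}
If $T_j=\emptyset$, then $a_{js}\le0$ for all $s\in T$, so $e^{u_j}\le C\eps^2|z|^{2\gamma_j}$. The right side of the second equation is therefore $O(\eps^{1/2})$ in $L^p$.

\emph{The equation on the sphere.} Put $z=t+\eps_ty$ and $K_t(y)=\eps_t^2(1+|y|^2)^2h_ie^{u_i}\mathbf 1_{\Omega_t}$. The first equation in \eqref{split} becomes
\[
 \mathcal D\varphi_t-\nu_t+\eps^{-1}(K_t-1)=0 .
\]
By construction,
\[
 K_t=\mathbf 1_{\Omega_t}L_t(z)\exp\big(\eps[2\varphi_t(y)-2\nu_t\log(1+|y|^2)+\varrho_t(z)]\big),
\]
where
\[
 \varrho_t(z)=\sum_{s\ne t}a_{is}\varphi_s\big((z-s)/\eps_s\big)+\eps^{1/2}\sum_{T_j=\emptyset}a_{ij}\varphi_j(z).
\]
The function $\varrho_t$ is bounded. It tends to zero near $t$, because $\varphi_s(\infty)=0$. We claim that
\begin{equation}\label{err}
 \eps^{-1}(K_t-1)=\xi_t\cdot y+2\varphi_t-2\nu_t\log(1+|y|^2)+\mathcal E_t,\qquad\|\mathcal E_t\|_{L^p(S^2)}\to0 .
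\end{equation}
On compact sets in $y$, the error $\mathcal E_t$ tends to zero uniformly. For $z$ in a fixed small disk about $t$, we have $|K_t-1|\le C\eps(1+|y|)$, and $|y|\in L^p(S^2)$ because $p<2$. Outside that disk, $K_t\le C|z|^{2\gamma_i}\mathbf 1_{B_1}$, and the spherical area element is at most $C\eps^2|z-t|^{-4}dA_z$. There the $L^p$ norm of $\eps^{-1}(K_t-1)$ is $O(\eps^{2/p-1})$. This proves \eqref{err}.

The equation now reads $\mathcal L(\varphi_t,\nu_t,\xi_t)=-\mathcal E_t$, where
\[
 \mathcal L(\varphi,\nu,\xi)=(\mathcal D+2)\varphi+\xi\cdot y-\nu\big(1+2\log(1+|y|^2)\big).
\]
The kernel and cokernel of $\mathcal D+2\colon W^{2,p}(S^2)\to L^p(S^2)$ are spanned by
\[
 Y_0=\frac{1-|y|^2}{1+|y|^2},\qquad Y_l=\frac{y_l}{1+|y|^2}\quad(l=1,2).
\]
The pairing of $1+2\log(1+|y|^2)$, $y_1$, $y_2$ with $Y_0,Y_1,Y_2$ is diagonal by symmetry. Its first entry is nonzero, since $Y_0$ has mean zero and both factors are strictly monotone in $|y|$. The other two entries are positive. Hence $\mathcal L$ has a bounded right inverse. Adding a multiple of $Y_0$, we arrange that this inverse yields $\varphi(\infty)=0$.

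\emph{The fixed point.} Apply this right inverse to $-\mathcal E_t$, and solve the second equation in \eqref{split} with zero boundary values. This defines a continuous map on the unit ball. It is compact by the Sobolev embedding, and its image lies in a ball of radius $o(1)$. Schauder's theorem gives a fixed point of norm $o(1)$. Then $P_i\to0$ by \eqref{Psmall}, and $K_t\to1$ in $L^1(S^2)$ by \eqref{err}. The two limits follow.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $\gamma$ and $h$ be as in Proposition~\ref{prop:real}. Let $T^k\subset B_{s_k}\setminus\{0\}$ be configurations, with $s_k\to0$ and $|T_i^k|=\sigma_i$. Suppose that $\p\log h_i+\F_i$ equals a constant $\beta_i^k$ on $T_i^k$, and that these constants are bounded. Then some sequence of solutions of \eqref{toda} with coefficients $h_i$ satisfies \eqref{mass}--\eqref{isol} and has local mass $\sigma$.
\end{lemma}

\begin{proof}
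Put $H_i^k=2\Rea(\beta_i^kz)$. Apply Proposition~\ref{prop:real} to $T^k$ with coefficients $h_ie^{-H_i^k}$, and subtract the harmonic function $H_i^k$ from the $i$th component of the solution. The result solves \eqref{toda} with coefficients $h_i$. Choose $\eps=\eps_k$ so small that the masses in $B_{s_k}$ and in $B_1$ are within $1/k$ of $\sigma_i$, and $u_i\le0$ on $\overline B_1\setminus B_{s_k}$. We may also require that the error in the second limit be at most $1$ on $\p B_1$, which gives \eqref{osc}.
\end{proof}

\section{Examples outside the Weyl orbit}\label{sec:ex}

\subsection{Stars}
Fix a node $b$ and a nonempty set $J$ of its neighbors. The nodes of $J$ are mutually nonadjacent, since the Dynkin diagram is a tree. Put $N=1+\sum_{a\in J}|a_{ba}|$. For $\theta\in\R$ let
\begin{equation}\label{gamma}
 \gamma_b=-\tfrac{N-1}N\theta,\qquad\gamma_a=|a_{ab}|\theta\quad(a\in J).
\end{equation}
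In this subsection we do not require $\gamma_i>-1$. A \emph{star} at $d\ne0$ is a configuration with $T_a=\{d\}$ for $a\in J$, with $N$ points of color $b$, and with no other points.

We compute the forces for $d=1$, writing $z=1+\zeta$. Let the points of color $b$ be the roots of
\[
 Y(\zeta)=\zeta^N-\tau X(\zeta),\qquad X=1+X_1\zeta+\dots+X_{N-1}\zeta^{N-1},
\]
where $\tau\ne0$ is small and $X$ is bounded. With $\eta=|\tau|^{1/N}$, these roots are within $O(\eta^2)$ of the $N$th roots of $\tau$. Put $Z=NX-\zeta X'$. Then $\zeta Y''-(N-1)Y'=\tau Z'$ identically, and $\zeta Y'=\tau Z$ at the roots of $Y$. Therefore
\begin{equation}\label{forces}
 \begin{aligned}
 \F_b&=\frac{\gamma_b}{1+\zeta}-\frac{Y''}{Y'}+\frac{N-1}\zeta=\frac{\gamma_b}{1+\zeta}-\frac{Z'}Z=:G_X(\zeta),\\
 \F_a&=\gamma_a-a_{ab}\frac{Y'(0)}{Y(0)}=|a_{ab}|(\theta+X_1).
 \end{aligned}
\end{equation}
Write $G_X=\sum_{m\ge0}g_m(X)\zeta^m$. Then $g_0(X)=-\frac{N-1}N(\theta+X_1)$. For $m\le N-2$, the coefficient $g_m$ is a nonzero multiple of $X_{m+1}$ plus a polynomial in $X_1,\dots,X_m$.

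Define $X^0$ by requiring $Z/N$ to be the Taylor polynomial of degree $N-1$ of $(1+\zeta)^{\gamma_b}$. Then
\begin{equation}\label{residue}
 G_{X^0}(\zeta)=N\binom{\gamma_b}N\zeta^{N-1}+O(\zeta^N),\qquad X_1^0=-\theta .
\end{equation}
The binomial coefficient is the residue of $(1+\zeta)^{\gamma_b}\zeta^{-N-1}$, and it is the obstruction to balancing the star. On a circle of radius $\eta$, the function $\zeta^{N-1}$ agrees at the roots of $\zeta^N=\tau$ with a multiple of $\bar\zeta$ of size $\eta^{N-2}$. This is why a small nonharmonic coefficient can remove the obstruction when $N\ge3$.

\begin{lemma}\label{lem:star}
Let $N\ge3$ and $\gamma_b\notin\{0,1,\dots,N-1\}$. Let $\psi$ be a real $C^2$ function near $0$ with $\Delta\psi(0)\ne0$. For small $d>0$ there is a star at $d$, contained in a disk of radius $o(d)$ about $d$, such that
\[
 \p\psi+\F_b=0\ \text{ on }T_b,\qquad\F_a(d)=O(1)\quad(a\in J).
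\]
\end{lemma}

\begin{proof}
Write $z=d(1+\zeta)$. After multiplication by $d$, the forces are given by \eqref{forces}. We must solve
\begin{equation}\label{beq}
 G_X(\zeta)+d\,(\p\psi)(d+d\zeta)=0\qquad\text{at the roots of }Y .
\end{equation}
Put $\kappa=\p\pb\psi(0)$, and use $s=\kappa d^2\eta^2/\tau$ as a parameter in place of $\tau$. Since $N\ge3$, each $s\in\C^*$ determines $\tau$ continuously. Let $(X,s)$ range over a small closed ball about $(X^0,s^0)$, where $s^0=-N\binom{\gamma_b}N\ne0$. Then $d^2$ is comparable to $\eta^{N-2}$.

At the roots of $Y$ we have $\bar\zeta=\eta^2\tau^{-1}\zeta^{N-1}+O(\eta^2)$. By Taylor's formula, the left side of \eqref{beq} equals
\[
 \sum_{m<N}g_m(X)\zeta^m+s\zeta^{N-1}+d\,\p\psi(d)+d^2\p^2\psi(0)\zeta+o(\eta^{N-1})
\]
there, uniformly as $d\to0$. Consider the polynomial of degree less than $N$ that interpolates these values. By rescaling the Vandermonde system, values of size $o(\eta^{N-1})$ contribute $o(\eta^{N-1-m})$ to its $m$th coefficient. Its coefficient vector is therefore a continuous function of $(X,s)$ that converges uniformly to
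\[
 \big(g_0(X),\dots,g_{N-2}(X),\ g_{N-1}(X)+s\big).
\]
This limit is a triangular biholomorphism, and it vanishes at $(X^0,s^0)$ by \eqref{residue}. By Brouwer degree, the interpolating polynomial vanishes for some $(X,s)$ when $d$ is small. This solves \eqref{beq}.

The vanishing of the constant coefficient gives $g_0(X)=O(d)$. Thus $\theta+X_1=O(d)$, and $\F_a(d)=O(1)$ by \eqref{forces}.
\end{proof}

\subsection{Examples with a source}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1) and (3)]
Let $J$ be the set of all neighbors of $b$. In case (3) take $b=2$, so that $N=2$. In both cases $\gamma$ satisfies \eqref{gamma}, and we shall realize the mass
\[
 q_\sigma=N\alpha_b^\vee+\sum_{a\in J}\alpha_a^\vee .
\]

We first check that this mass violates \eqref{law}. We have $\rh-q_\sigma=w_*\rh$, where $w_*=s_b\prod_{a\in J}s_a$ is a product of simple reflections. The points $w\rh$ are distinct. So for small $\theta$, an equality $p_\mu-q_\sigma=wp_\mu$ forces $w=w_*$. For $a\in J$ this would give $1=\omega_a(p_\mu-w_*p_\mu)=\mu_a$, which is false when $\theta\ne0$.

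In case (1), apply Lemma~\ref{lem:star} with $\psi=\log h_b$ and $d\to0$. Each color in $J$ has a single point, so Lemma~\ref{lem:diag} applies.

In case (3), take the star at $1$ with $X=X^0$ and $\tau=\eta^2$. By \eqref{forces} and \eqref{residue}, the force on the center vanishes. The forces on the two points $t_\pm=1\pm\eta+O(\eta^2)$ are $O(\eta)$. Let $\chi$ be a cutoff supported in $B_{1/2}$ and equal to $1$ near $0$. The star is balanced by $\phi_1=0$ and
\[
 \phi_2(z)=-2\sum_\pm\Rea\big(\F_2(t_\pm)(z-t_\pm)\big)\,\chi\big((z-t_\pm)/\eta\big).
\]
We have $\|\phi_2\|_{C^{1,\alpha}}=O(\eta^{1-\alpha})$. Dilations preserve the balance condition. For $k\ge1$, dilate by $4^{-k}$ and choose $\eta=\eta_k$ so small that the resulting function $\phi_2^k$ has norm at most $2^{-k}$ in $C^{1,1-1/k}$ and support in
\[
 D_k=B(4^{-k},4^{-k-1}).
\]
These disks are disjoint. Hence $h_1=1$ and $h_2=\exp\sum_k\phi_2^k$ lie in every $C^{1,\alpha}$, and their logarithms balance all the stars. Lemma~\ref{lem:diag} completes the proof.
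\end{proof}

In type $A_3$, case (1) gives $\sigma=(1,3,1)$. This mass conserves the quadratic and cubic invariants but violates \eqref{law}. So Proposition~\ref{prop:three} has no quartic analogue, even for real-analytic coefficients.

\subsection{Examples without a source}
Every Dynkin diagram not listed in Theorem~\ref{thm:main}(2) contains $B_4$, $C_4$, $F_4$, $A_7$ or $D_5$ as a subdiagram. We use only the colors of that subdiagram. We number its nodes along the chain, with $a_{34}=-2$ in $B_4$, $a_{43}=-2$ in $C_4$, and $a_{32}=-2$ in $F_4$. In $D_5$, nodes $4$ and $5$ are attached to node $3$.

The idea is to replace the source by three nested groups of bubbles. For $m=1,2,3$, the $m$th group has $m$ points of each color in a set $I_m$ of mutually nonadjacent nodes. The effective source outside the $m$th group is defined by
\[
 \gamma^{(0)}=0,\qquad\gamma_i^{(m)}=\gamma_i^{(m-1)}-m\sum_{j\in I_m}a_{ij}.
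\]
Outside these groups we place three stars with $N=3$. The data are as follows.
\[
\begin{array}{ccccccl}
\toprule
 &I_1&I_2&I_3&J&b&\sigma\\
\midrule
 B_4&\{2\}&\{1,3\}&\{2,4\}&\{4\}&3&(2,4,11,6)\\
 C_4&\{1\}&\{2\}&\{3\}&\{3\}&4&(1,2,6,9)\\
 F_4&\{1,3\}&\{4\}&\{2\}&\{2\}&3&(1,6,10,2)\\
 A_7&\{1,7\}&\{2,6\}&\{3,5\}&\{3,5\}&4&(1,2,6,9,6,2,1)\\
 D_5&\{2\}&\{1,3\}&\{2,4,5\}&\{4,5\}&3&(2,4,11,6,6)\\
\bottomrule
\end{array}
\]
Here $\sigma$ counts all the points. The effective sources are
\[
\begin{array}{clll}
\toprule
 &\gamma^{(1)}&\gamma^{(2)}&\gamma^{(3)}\\
\midrule
 B_4&(1,-2,1,0)&(-3,2,-3,2)&(0,-4,6,-4)\\
 C_4&(-2,1,0,0)&(0,-3,2,0)&(0,0,-4,6)\\
 F_4&(-2,2,-2,1)&(-2,2,0,-3)&(1,-4,6,-3)\\
 A_7&(-2,1,0,0,0,1,-2)&(0,-3,2,0,2,-3,0)&(0,0,-4,6,-4,0,0)\\
 D_5&(1,-2,1,0,0)&(-3,2,-3,2,2)&(0,-4,6,-4,-4)\\
\bottomrule
\end{array}
\]
In every row, $I_2$ is disjoint from $I_1\cup I_3$, and
\begin{equation}\label{table}
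 \gamma_i^{(m-1)}=m-1\ \ (i\in I_m),\qquad\gamma_b^{(3)}=6,\qquad\gamma_a^{(3)}=-4,\ \ a_{ab}=-1\ \ (a\in J).
\end{equation}

\begin{lemma}\label{lem:reg}
Let $\gamma=0$. For each row there are configurations in $B_2$ with $|T_i|=\sigma_i$ that are balanced by functions $\phi_i\in C_c^\infty(B_2)$ arbitrarily small in $C^\infty$.
\end{lemma}

\begin{proof}
We work from the outside inward. At each stage the configuration already built is held fixed, and a new small parameter tends to zero. The forces at the old points then change by $o(1)$. We cancel these changes by adding to $\phi$ functions that tend to zero in $C^\infty$ and are supported in fixed small neighborhoods of the old points.

\emph{Three stars.} Apply Lemma~\ref{lem:star} with $N=3$, $\theta=-2$ and $\psi=|z|^2$, so that $\gamma_a=-2$ and $\gamma_b=4/3$. Dilate by $1/d$. We obtain a star at $1$ with $\F_b(t)=-d^2\bar t$ and $\F_a(1)=O(d)$. It is balanced by $d^2|z|^2$ and $-2\Rea(\F_a(1)z)$, each multiplied by a fixed cutoff supported in $B(1,1/2)$. These functions tend to zero in $C^\infty$.

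Now take the preimage under $z\mapsto z^3$. Its force at $t$, for the source $3\gamma_i+2$, is $3t^2$ times the old force at $t^3$. By \eqref{table} we obtain three stars, invariant under rotation by $2\pi/3$, that are balanced for the source $\gamma^{(3)}$. The balancing functions are arbitrarily small and vanish on $B_{1/2}$.

\emph{Triangles.} For $i\in I_3$, add the three roots of $z^3=\tau_i$ with color $i$, where $|\tau_i|=\eta^3$. Replace the source by $\gamma^{(2)}$. As $\eta\to0$, the forces on the stars change by $o(1)$.

By symmetry, the stars exert on color $i$ a field $z^2k_i(z^3)$, with $k_i$ holomorphic near zero. At a new point $t$, the source contributes $2/t$ and the other two vertices contribute $-2/t$. Hence
\[
 \F_i(t)=\kappa_i\bar t,\qquad\kappa_i=\eta^{-2}\tau_ik_i(\tau_i)=O(\eta).
\]
The function $\tau k_i(\tau)$ has mean zero on the circle $|\tau|=\eta^3$. We may therefore choose the argument of $\tau_i$ so that $\kappa_i$ is real. Add $-\kappa_i|z|^2\chi$ to $\phi_i$, where $\chi$ is a fixed cutoff supported in $B_{1/2}$ and equal to $1$ near zero. The new configuration is balanced and is still invariant under rotation by $2\pi/3$.

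\emph{Pairs and centers.} Add the points $\pm\eta'$ with each color in $I_2$, and the point $0$ with each color in $I_1$. Remove the source. As $\eta'\to0$, the forces on the stars and triangles change by $o(1)$.

The stars and triangles exert a holomorphic field that is $O(z^2)$ near zero. So the force at $0$ vanishes, because the two points of each pair cancel. Also $\p\phi_i(0)=0$ for $i\in I_1$. At a point $t=\pm\eta'$ of color $i\in I_2$, the centers contribute $\gamma_i^{(1)}/t=1/t$, and the other point of the pair contributes $-1/t$. The remaining force is $O(\eta'^2)$, so it has the form $A_i+B_it$ with $A_i,B_i\to0$. Since $i\notin I_3$, the function $\phi_i$ vanishes near zero. Adding $-\Rea(2A_iz+B_iz^2)\chi$ to $\phi_i$ balances these last points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
For $\gamma=0$, the balance condition is invariant under translations and dilations. Map $B_2$ onto $D_k$ by $z\mapsto4^{-k}(1+z/8)$, and fix $\delta>0$. Lemma~\ref{lem:reg} gives a configuration $T^k\subset D_k$ balanced by functions $\phi_i^k\in C_c^\infty(D_k)$ with $\|\phi_i^k\|_{C^k}\le\delta2^{-k}$.

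The coefficients $h_i=\exp\sum_k\phi_i^k$ are smooth, and their logarithms balance every $T^k$. They can be made arbitrarily close to $1$ in $C^\infty$ by taking the $\phi_i^k$ smaller. By Lemma~\ref{lem:diag}, the vector $\sigma$ in the table, extended by zero, is a local mass. For $a\in J$, \eqref{table} gives
\[
 \alpha_a(\rh-q_\sigma)=1+\gamma_a^{(3)}-3(2+3a_{ab})=0 .
\]
Thus $\rh-q_\sigma$ lies on a wall, and so it does not belong to $W\rh$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} S. Baraket and F. Pacard, \emph{Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. Partial Differential Equations \textbf{6} (1998), 1--38.
\bibitem{BT} D. Bartolucci and G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. \textbf{229} (2002), 3--47.
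\bibitem{BaMa} L. Battaglia and G. Mancini, \emph{A note on compactness properties of the singular Toda system}, arXiv:1410.4991.
\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.
\bibitem{dPKM} M. del Pino, M. Kowalczyk and M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations \textbf{24} (2005), 47--81.
\bibitem{JLW} J. Jost, C.-S. Lin and G. Wang, \emph{Analytic aspects of the Toda system. II. Bubbling behavior and existence of solutions}, Comm. Pure Appl. Math. \textbf{59} (2006), 526--558.
\bibitem{LLWYZ} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, \emph{Degree counting for singular $SU(3)$ Toda systems}, arXiv:2611.40595.
\bibitem{LS} Y. Y. Li and I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. \textbf{43} (1994), 1255--1270.
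\bibitem{LWYZ} C.-S. Lin, J. Wei, W. Yang and L. Zhang, \emph{On rank-2 Toda systems with arbitrary singularities: local mass and new estimates}, Anal. PDE \textbf{11} (2018), 873--898.
\bibitem{LYZ} C.-S. Lin, W. Yang and X. Zhong, \emph{A priori estimates of Toda systems, I: the Lie algebras of $A_n$, $B_n$, $C_n$ and $G_2$}, J. Differential Geom. \textbf{114} (2020), 337--391.
\bibitem{MV} E. Mukhin and A. Varchenko, \emph{Critical points of master functions and flag varieties}, Commun. Contemp. Math. \textbf{6} (2004), 111--163.
\bibitem{Nie-masses} Z. Nie, \emph{Blowup masses of Toda systems corresponding to the Weyl groups}, arXiv:2503.12360.
\bibitem{Nie} Z. Nie, \emph{Analysis of blowup masses in constant-coefficient Toda systems: W-invariants and Weyl orbits}, arXiv:2610.38905.
\bibitem{DF} Yang et al., \emph{The applications of the algebraic structure on the Toda systems associated with $D_n$ and $F_4$ types}, as cited in arXiv:2609.36897.
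\end{thebibliography}

\end{document}
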